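\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mot}[1]{\left|#1\right|_{[0,t]}}
\newcommand{\Mot}[1]{\left\|#1\right\|_{[0,t]}}

\begin{document}

\title{Inversion of the parameter-dependent Preisach operator\\
by a Gronwall argument in the memory variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models of piezoelectric materials with feedback and heat production lead to an equation
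containing a Preisach operator whose density changes in time. Krej\v{c}\'{\i} and Monteiro
showed that this equation is solvable in the space of right-continuous regulated functions and
that the solution depends Lipschitz continuously on the data. We give a short proof of their
theorem, under the same hypotheses and with the same constants. The largest distance between two
memory states, regarded as a function of the threshold, is shown to satisfy a linear integral
inequality, and Gronwall's argument yields the estimate. No discretization of the memory is needed.
\end{abstract}

\noindent
{\it Key words:} Hysteresis, Preisach operator, inverse operator, Gronwall inequality.

\noindent
{\it MSC(2010):} 34C55, 47J40.

\section*{Introduction}

Hysteresis compensation and constitutive modeling both require inverting operators of the form
$I+\PP$, where $\PP$ is the operator of Preisach \cite{pr}. For the Prandtl--Ishlinskii subclass
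this can be done explicitly, see \cite{mathz}. For a general density independent of time,
invertibility goes back to Brokate and Visintin \cite{bv}. Kaltenbacher and Krej\v{c}\'{\i}
\cite{kk} allowed a time-dependent factor in front of $\PP$. Krej\v{c}\'{\i} and Monteiro
\cite[Theorem~4.7]{km} then treated densities depending on a vector parameter function, and
data with jumps. Their result is reproved here as Theorem~\ref{main}.

The proofs in \cite{kk,km}, which are the closest to ours, share one plan. The operator is
replaced by a sum over finitely many thresholds. This sum is studied by induction on the number
of thresholds, using variational inequalities and Brokate's identity for compositions of play
operators. An approximation lemma and a limit passage then lead back to the original operator.

We avoid all of these steps. Given two inputs, let $D(r)$ be the largest distance attained up to
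time $t$ by the corresponding plays with threshold $r$. At the first instant at which this
distance is attained, all plays with smaller thresholds differ in the same direction, and their
contribution to the equation can be dropped. What remains is
\[
D(r)\le\delta+\int_r^\infty\mu(s)D(s)\dd s,
\]
where $\delta$ measures the distance of the data and $\mu$ bounds the density. Gronwall's
argument now bounds $D(0)$, which is the distance of the inputs.

Some ingredients are not new. The sign property just mentioned occurs in \cite[Section~3]{kk} and
\cite[Lemma~4.3]{km}, where it is deduced from Brokate's identity and applied to the largest
threshold of a finite sum. Splitting the memory integral according to the sign of the difference
of two plays is familiar from the time-independent theory, cf.\ \cite[Section~II.3]{book}. The
construction of solutions for step data is that of \cite[Theorem~4.1]{km}. Our contribution is
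the above inequality, which handles all thresholds at once, together with a direct derivation of
the sign property.

Section~\ref{phys} recalls where the problem comes from. In Section~\ref{secplay} we compare two
systems of plays, and Section~\ref{secprei} contains the definition of the operator and the
hypotheses. The inversion theorem is proved in Section~\ref{secinv}. Its consequences for more
regular data are recorded in Section~\ref{secreg}.

\section{Physical background}\label{phys}

In the thermo-piezoelectric model of \cite{km,rod}, the polarization is the output
$\PP(\theta)[q]$ of a Preisach operator whose density depends on the temperature $\theta$. The
input $q$ is an auxiliary variable, related to the electric field $E$ and the strain
$\varepsilon$ by
\[
q+\frac{\alpha(\varepsilon)}{f(\varepsilon)}\,\PP(\theta)[q]=\frac{E}{f(\varepsilon)},
\]
with a feedback coefficient $\alpha$ and a scaling function $f$. If the factor $\alpha/f$ is
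absorbed into the density, this becomes an equation $q+\PP(\uu)[q]=w$ with parameter
$\uu=(\varepsilon,\theta)$. To eliminate $q$ from the balance laws, one needs it to be a
Lipschitz continuous function of $\uu$ and $w$.

\section{The play operator}\label{secplay}

Let $G_R([0,T];\R^L)$ be the space of right-continuous functions $[0,T]\to\R^L$ having a left
limit at each point of $(0,T]$. For $L=1$ we write $G_R[0,T]$. The Euclidean norm is denoted by
$\|\cdot\|$, and $\|\uu\|_{[a,b]}=\sup_{[a,b]}\|\uu\|$, with single bars in the scalar case.
By a {\it step function\/} we mean a function which is constant on each interval $[t_n,t_{n+1})$
of a division $0=t_0<\dots<t_N=T$; its value at $t_n$ is indicated by the subscript $n$. With the
sup-norm, $G_R([0,T];\R^L)$ is a Banach space in which the step functions are dense.

For $r>0$ and $q\in G_R[0,T]$, the {\it play\/} $\xi=\play_r[q]$ is the right-continuous function
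of bounded variation determined by $\xi(0)=\max\{q(0)-r,\min\{0,q(0)+r\}\}$,
$|q-\xi|_{[0,T]}\le r$, and the Kurzweil--Stieltjes inequality $\int_0^T(q-\xi-z)\dd\xi\ge0$ for
all regulated $z$ with $|z|_{[0,T]}\le r$. We put $\play_0[q]=q$. Only two standard facts about
the play will be used, see \cite{kl,kuhys} or the survey in \cite[Section~2]{km}. First,
\begin{equation}\label{playlip}
|\play_r[q](t)-\play_r[\hat q](t)|\le\mot{q-\hat q}
\quad\mbox{for }q,\hat q\in G_R[0,T],\ t\in[0,T].
\end{equation}
Second, if $q$ is a step function, then so is $\play_r[q]$, with the same division, and its values
$\xi_n(r)=\play_r[q](t_n)$ are given by
\begin{equation}\label{rec}
\xi_{-1}(r)=0,\qquad
\xi_n(r)=\max\big\{q_n-r,\min\{\xi_{n-1}(r),q_n+r\}\big\},\quad n=0,\dots,N.
\end{equation}
By density, these two facts determine $\play_r$ and may serve as its definition.

Formula \eqref{rec} says that $\xi_n(r)$ is the point of $[q_n-r,q_n+r]$ nearest to
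$\xi_{n-1}(r)$. In particular, $\xi_n(0)=q_n$. Since maxima and minima of $1$-Lipschitz functions
are $1$-Lipschitz, we also have
\begin{equation}\label{lipr}
|\xi_n(s)-\xi_n(r)|\le|s-r|\quad\mbox{for all }r,s\ge0.
\end{equation}

\begin{lemma}\label{sign}
Let $q,\hat q$ be step functions with a common division, let $\xi_n,\hat\xi_n$ be associated with
them by \eqref{rec}, and put $d_n=\xi_n-\hat\xi_n$. If $d_n(r)>d_{n-1}(r)$ for some $n\ge0$ and
$r\ge0$, then
\[
d_n(s)\ge d_n(r)\quad\mbox{for all }s\in[0,r].
\]
\end{lemma}

\begin{proof}
We have $\xi_n(r)>\xi_{n-1}(r)$ or $\hat\xi_n(r)<\hat\xi_{n-1}(r)$. In the first case
$\xi_n(r)=q_n-r$, while $\xi_n(s)\ge q_n-s$. Hence, by \eqref{lipr},
\[
\xi_n(s)-\xi_n(r)\ \ge\ r-s\ \ge\ \hat\xi_n(s)-\hat\xi_n(r).
\]
In the second case $\hat\xi_n(r)=\hat q_n+r$, while $\hat\xi_n(s)\le\hat q_n+s$, so that
\[
\xi_n(s)-\xi_n(r)\ \ge\ s-r\ \ge\ \hat\xi_n(s)-\hat\xi_n(r).\qedhere
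\]
\end{proof}

\section{The Preisach operator with a parameter}\label{secprei}

We keep the assumptions of \cite{km} on the density.

\begin{hyp}\label{basic}
The function $\psi:\R^L\times(0,\infty)\times\R\to\R$ is measurable, and for each $\uu\in\R^L$,
\begin{enumerate}
\item[$(i)$] $0\le\psi(\uu,r,v)\le\mu(r)$ a.\,e., with $M:=\int_0^\infty\mu(r)\dd r<\infty$;
\item[$(ii)$] $\|\nabla_\uu\psi(\uu,r,v)\|\le K(r,v)$ a.\,e., with
$M_1:=\int_0^\infty\int_{-\infty}^\infty K(r,v)\dd v\dd r<\infty$.
\end{enumerate}
\end{hyp}

As in \cite{km}, condition (ii) enters only through the Lipschitz bound
$|\psi(\uu,r,v)-\psi(\hat\uu,r,v)|\le K(r,v)\|\uu-\hat\uu\|$. Following the representation of the
Preisach model by plays in \cite{max}, for $\uu\in G_R([0,T];\R^L)$ and $q\in G_R[0,T]$ one defines
\begin{equation}\label{P}
\PP(\uu)[q](t)=\int_0^\infty g\big(\uu(t),r,\play_r[q](t)\big)\dd r,
\qquad g(\uu,r,v)=\int_0^v\psi(\uu,r,v')\dd v'.
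\end{equation}
By Hypothesis~\ref{basic}, for $\uu,\hat\uu\in\R^L$ and a.\,e.\ $r>0$ we have
\begin{align}
0\le g(\uu,r,v)-g(\uu,r,\hat v)&\le\mu(r)(v-\hat v)&&\mbox{for }v\ge\hat v,\label{gv}\\
|g(\uu,r,v)-g(\hat\uu,r,v)|&\le\|\uu-\hat\uu\|\int_{-\infty}^\infty K(r,v')\dd v'
&&\mbox{for }v\in\R.\label{gu}
\end{align}
The function $r\mapsto\play_r[q](t)$ is bounded and continuous by \eqref{playlip}, \eqref{lipr},
and density. Thus the integral in \eqref{P} exists and is bounded in $t$, and \eqref{playlip},
\eqref{gv}, \eqref{gu} give
\begin{equation}\label{Plip}
\big|\PP(\uu)[q](t)-\PP(\hat\uu)[\hat q](t)\big|\le M\mot{q-\hat q}+M_1\|\uu(t)-\hat\uu(t)\|.
\end{equation}

\section{Lipschitz continuity and existence of the inverse}\label{secinv}

We study the equation
\begin{equation}\label{eq}
q(t)+\PP(\uu)[q](t)=w(t),\quad t\in[0,T].
\end{equation}
The estimate comes first, and existence will be deduced from it.

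\begin{proposition}\label{apriori}
Let Hypothesis~\ref{basic} hold. For $q,\hat q\in G_R[0,T]$ and
$\uu,\hat\uu\in G_R([0,T];\R^L)$ put $w=q+\PP(\uu)[q]$ and $\hat w=\hat q+\PP(\hat\uu)[\hat q]$.
Then for every $t\in[0,T]$,
\begin{equation}\label{est}
|q(t)-\hat q(t)|\le\expe^M\big(\mot{w-\hat w}+M_1\Mot{\uu-\hat\uu}\big).
\end{equation}
\end{proposition}

\begin{proof}
For fixed $\uu,\hat\uu$, both sides of \eqref{est} are continuous in $q,\hat q$ with respect to
the sup-norm, by \eqref{Plip}. We may therefore assume that $q,\hat q$ are step functions with a
common division, and that $t=t_m$ is one of its points. With the notation of Lemma~\ref{sign}, put
\[
\delta=\mot{w-\hat w}+M_1\Mot{\uu-\hat\uu},\qquad D(r)=\max_{0\le n\le m}|d_n(r)|.
\]
The function $D$ is bounded and continuous on $[0,\infty)$. For $0\le n\le m$, we subtract the two
equations at time $t_n$ and use \eqref{gu} to replace $\hat\uu(t_n)$ by $\uu(t_n)$. This gives
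\begin{equation}\label{diff}
\Big|d_n(0)+\int_0^\infty h_n(s)\dd s\Big|\le\delta,
\end{equation}
where $h_n(s)=g(\uu(t_n),s,\xi_n(s))-g(\uu(t_n),s,\hat\xi_n(s))$. By \eqref{gv}, we have
$h_nd_n\ge0$ and $|h_n|\le\mu D$ a.\,e. We claim that
\begin{equation}\label{key}
D(r)\le H(r):=\delta+\int_r^\infty\mu(s)D(s)\dd s\quad\mbox{for all }r\ge0.
\end{equation}

Fix $r$ with $D(r)>0$, and let $n$ be the smallest index such that $|d_n(r)|=D(r)$. Interchanging
$q$ and $\hat q$ reverses the signs of $d_n$ and $h_n$ and preserves \eqref{diff}, so we may assume
that $d_n(r)=D(r)$. Then $d_n(r)>d_{n-1}(r)$ by the choice of $n$ (recall that $d_{-1}=0$).
Lemma~\ref{sign} yields $d_n\ge D(r)>0$ on $[0,r]$. Hence $d_n(0)\ge D(r)$ and $h_n\ge0$ a.\,e.\ on
$(0,r)$, and from \eqref{diff} we obtain
\[
\delta\ \ge\ d_n(0)+\int_0^r h_n(s)\dd s+\int_r^\infty h_n(s)\dd s
\ \ge\ D(r)-\int_r^\infty\mu(s)D(s)\dd s,
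\]
which is \eqref{key}.

Now $H$ is absolutely continuous and $H'=-\mu D\ge-\mu H$ a.\,e. The function
$H(r)\exp\big(\int_0^r\mu(s)\dd s\big)$ is thus nondecreasing, and its limit as $r\to\infty$ is
$\delta\expe^M$. Consequently,
\[
|q(t)-\hat q(t)|=|d_m(0)|\le D(0)\le H(0)\le\delta\expe^M.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let Hypothesis~\ref{basic} hold. For every $\uu\in G_R([0,T];\R^L)$ and $w\in G_R[0,T]$,
Eq.~\eqref{eq} has exactly one solution $q\in G_R[0,T]$. The solutions $q,\hat q$ corresponding to
any two pairs of data $(\uu,w)$, $(\hat\uu,\hat w)$ satisfy \eqref{est} for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Uniqueness and the estimate follow from Proposition~\ref{apriori}. To prove existence, suppose
first that $\uu,w$ are step functions with a common division. By \eqref{rec}, a step function $q$
with this division solves \eqref{eq} if, for $n=0,\dots,N$, its value $x=q_n$ satisfies
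\[
x+\int_0^\infty g\big(\uu_n,r,\max\{x-r,\min\{\xi_{n-1}(r),x+r\}\}\big)\dd r=w_n.
\]
Here $\xi_{n-1}$ depends only on $q_0,\dots,q_{n-1}$. By \eqref{gv}, the integral is a
nondecreasing Lipschitz continuous function of $x$, so that the left-hand side maps $\R$ onto
$\R$. The values $q_0,\dots,q_N$ can therefore be found one after another.

In general, choose step functions $\uu^{(k)}\to\uu$ and $w^{(k)}\to w$ uniformly. By
Proposition~\ref{apriori}, the corresponding solutions $q^{(k)}$ form a Cauchy sequence in
$G_R[0,T]$. By \eqref{Plip}, its limit solves \eqref{eq}.
\end{proof}

\section{More regular data}\label{secreg}

For completeness, we recall how the regularity statement \cite[Proposition~5.1]{km} follows from
\eqref{est}. The device of stopping the data is taken from there.

\begin{proposition}
If $\uu$ and $w$ in Theorem~\ref{main} are continuous, then so is $q$. If they are absolutely
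continuous, then so is $q$, and $|\dot q|\le\expe^M(|\dot w|+M_1\|\dot\uu\|)$ a.\,e.
\end{proposition}

\begin{proof}
Let $0\le a<b\le T$, and write $f^a(t)=f(\min\{t,a\})$ for any function $f$ on $[0,T]$. The
identity $\play_r[q^a]=(\play_r[q])^a$ holds for step functions by \eqref{rec}, and hence on
$G_R[0,T]$ by \eqref{playlip}. Thus $q^a$ is the solution for the data $(\uu^a,w^a)$, and
\eqref{est} at $t=b$ reads
\[
|q(b)-q(a)|\le\expe^M\big(|w-w(a)|_{[a,b]}+M_1\|\uu-\uu(a)\|_{[a,b]}\big).
\]
This proves the first assertion. For absolutely continuous data, the right-hand side does not
exceed $\expe^M\int_a^b(|\dot w|+M_1\|\dot\uu\|)\dd t$, which proves the second.
\end{proof}

\end{document}
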